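\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pc}{P_{\mathrm{cor}}}
\newcommand{\Pd}{P_{\mathrm{det}}}
\newcommand{\Pe}{P_{\mathrm{era}}}

\title{Clean order implies order on the Nishimori line\\ for abelian spin systems on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
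\maketitle

\begin{abstract}
For the Ising and XY models, correlations on the Nishimori line are known to be at most those of the ferromagnet without disorder. I prove a converse that holds on every graph, and also for multi-spin interactions: averaged correlations on the Nishimori line are at least those of a clean ferromagnet at an explicit higher temperature. For the Villain model the temperature is multiplied by four. For the $\pm J$ Ising model the inverse temperature $\beta$ is replaced by $\frac12\log\cosh\beta$, which is optimal. The proof turns noisy data into an estimator whose error is distributed exactly as the clean model. It follows that the Ising model on the Nishimori line has an ordered phase precisely on the graphs with $p_c<1$. It also follows that a family of stabilizer codes has a threshold for error correction if and only if it has one for error detection, or for erasures, with no assumption on distances or check weights.
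\end{abstract}

\section{Introduction}

Nishimori~\cite{Nishimori} singled out a line in the phase diagram of the random-bond Ising model on which the disorder and the Gibbs weight are tied together by a gauge symmetry. Given a finite graph $(V,E)$ and $\beta>0$, draw independent signs $J_e$, each equal to $-1$ with probability $p$, and give $s\in\{\pm1\}^V$ the weight
\begin{align}\label{RBIM}
\exp\Big\{\beta\sum_{e=(x,y)}J_e\,s_xs_y\Big\}\hspace{1cm}\text{where}\hspace{1cm}e^{-2\beta}\,=\,\frac{p}{1-p}\,.
\end{align}
The same recipe applies to any compact spin group. The resulting Gibbs measures are the posterior laws of the group synchronization problem~\cite{AMMSS}, and they govern the optimal decoding of quantum codes~\cite{DKLP}. Setting every $J_e$ equal to $1$ gives the ferromagnet that I call the \textit{clean} model.

Disorder of this kind can only weaken correlations, by inequalities of Ginibre~\cite{Ginibre} for Ising spins and of Messager, Miracle-Sol\'e, and Pfister~\cite{MMP} for XY spins. Order on the Nishimori line therefore implies order in the clean model. The converse would be more useful, because clean models are far better understood, but the tools behind that understanding do not survive frustration. Order on the Nishimori line has instead been proved one geometry at a time. For discrete spins one uses Peierls estimates~\cite{HM,DKLP,KP}. These need a bound on the number of contours, which by a theorem of Easo, Severo, and Tassion~\cite{EST} is available on graphs that percolate uniformly. For continuous spins, Abbe, Massouli\'e, Montanari, Sly, and Srivastava~\cite{AMMSS} and Garban and Spencer~\cite{GS} average over unpredictable paths, a method that works on $\Z^d$ for $d\geq3$. The closest general result that I know is due to H\k{a}z\l{}a, Samorodnitsky, and Sberlo~\cite{HSS}: a classical linear code of sufficiently large distance that can be decoded from erasures can also be decoded from weak symmetric noise. Their theorem concerns recovery of a whole codeword. In an ordered spin system or a degenerate quantum code, typically only some observables can be recovered.

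This article proves the converse for the standard abelian models, with no assumption on the geometry. Theorem~\ref{ThmMain} bounds each averaged correlation on the Nishimori line from below by the same correlation in a clean model on the same graph. Any lower bound known for the clean model then transfers, whatever method was used to prove it.

The argument uses commutativity of the spin group in an essential way, and I do not know whether an analogue holds for non-abelian groups. It also says nothing about Gibbs measures away from the Nishimori line.

\subsection{Overview of the comparison and its consequences}

The results are stated in parts (A)--(F) below. Section~\ref{SecConstruct} constructs the estimator behind the comparison, and the proofs are in Section~\ref{SecProofs} and the appendix.

\vspace{.3cm}
\noindent\textbf{(A). Abelian spin systems on the Nishimori line}\vspace{.2cm}\\
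Let $G$ be a compact metrizable abelian group, written additively.

\begin{definition}
A \textit{channel} is a probability density $w$ on a $\sigma$-finite standard Borel measure space $(\cY,m)$ on which $G$ acts measurably by $m$-preserving maps $y\mapsto y+a$. In most examples $\cY=G$.
\end{definition}

A model is specified by a finite set $E$, a channel $w_e$ for each $e\in E$, and a closed subgroup $\cC$ of $G^E$. The notation is as follows:
\begin{align*}
&d\sigma &&\text{Haar probability measure on $\cC$}\\
&N=(N_e)_{e\in E} &&\text{The disorder: independent variables with densities $w_e$}\\
&\langle\,\cdot\,\rangle_N &&\text{The probability measure on $\cC$ proportional to $\textstyle\prod_e w_e(N_e+\sigma_e)\,d\sigma$}\\
&\theta &&\text{The signal: a Haar element of $\cC$, independent of $N$}\\
&Y=N+\theta &&\text{The data}
\end{align*}
The random measure $\langle\,\cdot\,\rangle_N$ is the Gibbs measure on the \textit{Nishimori line}. By Bayes' formula, it is the conditional law of $\theta-\theta'$ given $(\theta,N)$ when $\theta'$ is drawn from the posterior of $\theta$ given $Y$.

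\begin{remark}
A \textit{graph} below is finite and connected unless stated otherwise, and may have multiple edges. To obtain a spin system on a graph $(V,E)$, orient the edges and let $\cC$ be the group of gradients $(s_x-s_y)_{(x,y)\in E}$ of configurations $s\in G^V$. Two-point observables are then characters of $\cC$. A constant boundary condition is imposed by gluing the boundary into one vertex. Other choices of $\cC$ give multi-spin interactions, lattice gauge theories, and codes.
\end{remark}

\vspace{.3cm}
\noindent\textbf{(B). Roots of a channel and the comparison theorem}\vspace{.2cm}\\
A Markov kernel $K$ on $\cY$ is \textit{equivariant} if $K(y+a,B+a)=K(y,B)$ for all $y$, $a$, and $B$.

\begin{definition}\label{DefRoot}
Let $\psi\geq0$ be a nonzero element of $L^2(\cY,m)$, and put
$$f(a)\,:=\,\int_{\cY}\psi(y)\psi(y+a)\,m(dy)\,.$$
I call $\psi$ a \textit{root} of the channel $w$, with \textit{clean weight} $f$, if there are equivariant Markov kernels $K_a$, measurable in $a$, such that $K_a$ maps the law with density $w$ to the law with density $\psi(y)\psi(y+a)/f(a)$ whenever $f(a)>0$.
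\end{definition}

Let $h_t$ be the density of a centered Gaussian of variance $t$ reduced modulo $2\pi$.

\begin{proposition}\label{PropRoots}
Each of the following channels has a root with the stated clean weight, up to a constant factor.
\begin{enumerate}[(i).]
\item Any channel for $G=\Z_2$. Here $f(0)=1$ and $f(1)=\int\sqrt{w(y)w(y+1)}\,m(dy)$.
\item Symmetric noise of rate $p\leq1-1/q$ on a group of order $q\geq2$, that is, $w(0)=1-p$ and $w(y)=p/(q-1)$ for $y\neq0$. Here $f(0)=1$, and for $a\neq0$
\begin{align}\label{Zq}
f(a)\,=\,z_q(p)\,:=\,2\sqrt{\frac{p(1-p)}{q-1}}\,+\,\frac{(q-2)p}{q-1}\,.
\end{align}
\item Villain noise $w=h_{1/\beta}$ on $G=\R/2\pi\Z$. Here $f=h_{4/\beta}$.
\item Gaussian noise $w(y)\propto e^{-|y-\beta|^2/(2\beta)}$ on $\cY=\mathbb{C}$, with $G=\R/2\pi\Z$ acting by rotations. Here $f(a)=e^{\frac{\beta}{4}\cos a}$.
\item Von Mises noise $w(y)\propto e^{\beta\cos y}$ on $G=\R/2\pi\Z$. One root has $f(a)=\int_0^{2\pi}e^{\frac\beta2\cos y+\frac\beta2\cos(y+a)}dy$, and another has $f=h_{\pi\sqrt{32/\beta}}$.
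\end{enumerate}
\end{proposition}

\begin{theorem}\label{ThmMain}
Suppose that each channel $w_e$ has a root with clean weight $f_e$. Let $\langle\,\cdot\,\rangle_f$ be the probability measure on $\cC$ proportional to $\prod_ef_e(\sigma_e)\,d\sigma$.
\begin{enumerate}[(i).]
\item There is a randomized function $\widehat\theta\in\cC$ of the data $Y$ such that, for every value of $\theta$, the error $\theta-\widehat\theta$ has law $\langle\,\cdot\,\rangle_f$.
\item For every character $\chi$ of $\cC$,
\begin{align}\label{MainIneq}
\E\big[\langle\chi\rangle_N\big]\,=\,\E\big[|\langle\chi\rangle_N|^2\big]\,\geq\,\langle\chi\rangle_f\,.
\end{align}
\end{enumerate}
\end{theorem}

The equality in~(\ref{MainIneq}) is the familiar Nishimori identity. The content is the inequality.

\vspace{.3cm}
\noindent\textbf{(C). Ising spins on an arbitrary graph}\vspace{.2cm}\\
Let $\langle\,\cdot\,\rangle_{J,\beta}$ be the Gibbs measure~(\ref{RBIM}), and let $\langle\,\cdot\,\rangle_\beta$ be its clean version. Write $\mathbf{P}_r$ for bond percolation in which each edge is open with probability $r$.

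\begin{theorem}\label{ThmIsing}
Fix $\beta>0$ and put $\beta^*:=\frac12\log\cosh\beta$.
\begin{enumerate}[(i).]
\item On every graph and for every set $X$ of vertices, $\E\big[\langle\prod_{x\in X}s_x\rangle_{J,\beta}\big]\geq\langle\prod_{x\in X}s_x\rangle_{\beta^*}$.
\item On every graph and for all vertices $x,y$,
$$\mathbf{P}_{\tanh^2(\beta/2)}[x\leftrightarrow y]\,\leq\,\E\big[\langle s_xs_y\rangle_{J,\beta}\big]\,\leq\,\mathbf{P}_{\tanh\beta}[x\leftrightarrow y]\,.$$
Consequently, on an infinite, connected, locally finite graph, the model~(\ref{RBIM}) has positive averaged spontaneous magnetization at some finite $\beta$ if and only if $p_c<1$.
\item The value $\beta^*$ is optimal. For each $\beta'>\beta^*$ there is a sequence of graphs, with vertices $x,y$ in each, along which $\langle s_xs_y\rangle_{\beta'}\to1$ and $\E[\langle s_xs_y\rangle_{J,\beta}]\to0$.
\end{enumerate}
\end{theorem}

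\begin{remark}
Abbe and Boix-Adser\`a~\cite{ABA} and Polyanskiy and Wu~\cite{PW} proved the sharper upper bound $\mathbf{P}_{\tanh^2\beta}[x\leftrightarrow y]$. Part (ii) shows that their information-percolation bound is tight on every graph, up to a factor of two in $\beta$.
\end{remark}

\begin{remark}
For independent Gaussian couplings $J_e$ with mean and variance $\beta_e$, and weight $\exp\{\sum_eJ_es_xs_y\}$, part (i) of Proposition~\ref{PropRoots} gives the clean couplings $\beta_e/4$.
\end{remark}

\vspace{.3cm}
\noindent\textbf{(D). Spins on the circle}\vspace{.2cm}\\
The clean XY and Villain models at inverse temperature $\beta$ have edge weights $e^{\beta\cos a}$ and $h_{1/\beta}(a)$, respectively. Channel (iv) of Proposition~\ref{PropRoots} gives the XY model with complex Gaussian couplings of mean $\beta$. Channel (v) gives the random-phase XY model of~\cite{ON,GS}.

\begin{theorem}\label{ThmCircle}
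On every graph, the averaged correlation $\E[\langle\cos(s_x-s_y)\rangle_N]$ on the Nishimori line at inverse temperature $\beta$ is at least the two-point function of
\begin{enumerate}[(i).]
\item the clean Villain model at $\beta/4$, for Villain noise;
\item the clean XY model at $\beta/4$, for Gaussian noise;
\item the clean XY model at $\beta/2$ on the graph with every edge subdivided once, and also the clean Villain model at $\pi^{-1}\sqrt{\beta/32}$, for von Mises noise.
\end{enumerate}
\end{theorem}

The same comparison holds for Wilson loops in abelian lattice gauge theories, since these are also characters. As one example of a transfer, the theorem of Fr\"ohlich and Spencer~\cite{FS} gives the slow planar decay predicted in~\cite{ON}.

\begin{corollary}\label{CorPlanar}
For each of the three noises and all large $\beta$, there are $c,\eta>0$ such that $\E[\langle\cos(s_x-s_y)\rangle_N]\geq c|x-y|^{-\eta}$ for all distinct $x,y$ in any box of $\Z^2$ with zero boundary condition.
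\end{corollary}

\vspace{.3cm}
\noindent\textbf{(E). Correction, detection, and erasure for quantum codes}\vspace{.2cm}\\
Let $G$ have finite order $q\geq2$. A \textit{code} is a pair of subgroups $\cS\subset\cC\subset G^n$, thought of as the harmless errors and the undetectable errors. For a stabilizer code on $n$ qubits, $G=\mathbb{F}_2^2$ is the Pauli group modulo phases, $\cS$ is the stabilizer group, and $\cC$ is its centralizer. Symmetric noise is then depolarizing noise. For a subsystem code, $\cS$ is replaced by the gauge group. Bit flips in a CSS code correspond to $G=\mathbb{F}_2$.

Let $|\sigma|$ be the number of nonzero coordinates of $\sigma$, and put $W_{\cC}(z):=\sum_{\sigma\in\cC}z^{|\sigma|}$, and likewise for $\cS$. For $R\subset\{1,\dots,n\}$, let $\cC(R)$ and $\cS(R)$ be the subgroups of elements supported in $R$. Let $\cL(R)\cong\cC(R)/\cS(R)$ be the image of $\cC(R)$ in $\cL:=\cC/\cS$. There are three natural failure probabilities.
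\begin{itemize}
\item \textit{Correction.} For i.i.d.\ symmetric noise $N$ of rate $p$, $\Pc(p)$ is the least probability of error in guessing the coset $N+\cS$ from the syndrome $N+\cC$.
\item \textit{Detection.} $\Pd(z):=1-W_{\cS}(z)/W_{\cC}(z)$. This equals $\mathbb{P}[N\notin\cS\,|\,N\in\cC]$ when $z=\frac{p}{(q-1)(1-p)}$, so it is the failure probability after post-selection on the trivial syndrome; see~\cite{EWB}.
\item \textit{Erasure.} $\Pe(\epsilon):=\E[1-1/|\cL(R)|]$, where $R$ contains each coordinate independently with probability $\epsilon$. This is the optimal failure probability when the errors are uniform on the known set $R$ and zero elsewhere.
\end{itemize}

\begin{theorem}\label{ThmCodes}
For every code and every $0<p<1-1/q$, with $z=z_q(p)$ as in~(\ref{Zq}),
\begin{align}\label{Chain}
\Pe\Big(\frac{qp}{q-1}\Big)\,\leq\,\Pc(p)\,\leq\,\Pd(z)\,\leq\,\Pe\Big(\frac{qz}{1+(q-1)z}\Big)\,.
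\end{align}
Moreover, $\Pe(z)\leq\Pd(z)$. Hence, along any sequence of codes over $G$, if one of the three failure probabilities tends to zero for all small values of its parameter, then so do the other two.
\end{theorem}

\begin{remark}
The middle inequality in~(\ref{Chain}) is the new one. The classical union bound gives $\Pc(p)\leq W_{\cC}(z)-W_{\cS}(z)$, and~(\ref{Chain}) divides this by $W_{\cC}(z)$. For the toric code the divisor is exponentially large in $n$.
\end{remark}

The function $z_q$ is increasing on $[0,1-1/q]$. Define $p_q$ by $z_q(p_q)=1/(1+\sqrt q)$, so that
$$p_2\,=\,\frac{1-\sqrt{2\sqrt2-2}}{2}\,=\,0.0449\ldots\hspace{1cm}\text{and}\hspace{1cm}p_4\,=\,\frac{2-\sqrt3}{4}\,=\,0.0669\ldots$$

\begin{corollary}\label{CorToric}
Let $0<p<p_2$. Then the model~(\ref{RBIM}) on $\Z^2$ has positive averaged spontaneous magnetization, and the $M\times M$ toric code under bit flips of rate $p$ satisfies $\Pc(p)\leq Ce^{-cM}$ for some $C,c>0$ depending on $p$.
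\end{corollary}

\begin{remark}
The count of self-avoiding paths in~\cite{DKLP} gives $0.0373$ in place of $p_2$. Neither value is sharp on this lattice, where the numerical threshold is about $0.109$.
\end{remark}

\vspace{.3cm}
\noindent\textbf{(F). Thresholds from symmetry}\vspace{.2cm}\\
Let $G$ be $\mathbb{F}_2$, with the dot product on $G^n$, or $\mathbb{F}_2^2$, with the symplectic product on $G^n$. A \textit{symmetry} of a code is a permutation of the coordinates, followed by an automorphism of $G$ in each coordinate, that preserves $\cS$ and $\cC$.

\begin{theorem}\label{ThmSym}
Suppose that $\cC=\cS^\perp$ and $\ell:=|\cL|\geq2$. Suppose also that the symmetries act transitively on the coordinates and preserve no subgroup of $\cL$ other than $0$ and $\cL$. For $0<p<p_q$ there is a constant $c>0$, depending only on $q$, $p$, and $\ell$, such that $\Pc(p)\leq n^{-c}$.
\end{theorem}

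\begin{remark}
Thus every sequence of cyclic, $\mathbb{F}_4$-linear stabilizer codes with one logical qubit and growing length has depolarizing threshold at least $p_4$. Every such sequence of transitive CSS codes with identical $X$ and $Z$ checks has bit-flip threshold at least $p_2$. Nothing is assumed about distances or check weights. The principle that symmetry forces a threshold comes from the work of Kudekar et al.~\cite{Kudekar} on erasures. My treatment of the clean model follows the duality and irreducibility argument of Duncan, Kahle, and Schweinhart~\cite{DKS,DS}.
\end{remark}

\section{The estimator and the random-cluster measure}\label{SecConstruct}

\subsection{Construction of the estimator}

Let $\psi_e$ and $K_{e,a}$ be the roots and kernels of Definition~\ref{DefRoot}. Write $du$ for the product measure on $\prod_e\cY_e$, and define
$$\Psi(u):=\prod_e\psi_e(u_e)\,,\qquad F(\sigma):=\prod_ef_e(\sigma_e)\,,\qquad A(u):=\int_{\cC}\Psi(u+\sigma)\,d\sigma\,.$$
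The function $A$ is invariant under the action of $\cC$. It is nonzero and, by Jensen's inequality, square integrable. Therefore
$$\mathcal{Z}\,:=\,\int_{\cC}F(\sigma)\,d\sigma\,=\,\int\Psi(u)A(u)\,du\,=\,\int A(u)^2du\,\in\,(0,\infty)\,,$$
and $\langle\,\cdot\,\rangle_f$ is well defined.

\begin{definition}\label{DefEst}
Given the data $Y$, produce $\widehat\theta$ in three steps.
\begin{enumerate}[(I).]
\item Draw $\sigma$ from the clean measure $\langle\,\cdot\,\rangle_f$, independently of $(\theta,N)$.
\item Independently for each $e$, draw $Y'_e$ from $K_{e,\sigma_e}(Y_e,\cdot)$.
\item Discard $\sigma$ and $Y$, and draw $\widehat\theta\in\cC$ with density $\Psi(Y'-\widehat\theta)/A(Y')$.
\end{enumerate}
\end{definition}

Step (II) corrupts the data until the true signal $\theta$ and the decoy $\theta-\sigma$ explain them equally well. By equivariance, this can be done without knowing $\theta$.

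\begin{remark}
For the model~(\ref{RBIM}), one samples a clean Ising configuration at $\beta^*$ and replaces the data on its unsatisfied edges by fair coins. One then samples the Ising model at $\beta/2$ whose couplings are the corrupted data. The estimator is not claimed to be efficient in general.
\end{remark}

\begin{remark}
The correlated noise $Y'-\theta$ is a two-replica disorder. Its connection with a clean model is known in physics, from second R\'enyi entropies~\cite{FBAV} and from the ``higher Nishimori line'' of~\cite{PPTZL,WDN}. The point here is that this disorder can be manufactured from ordinary Nishimori data. For the erasure channel, the construction reduces to the Edwards--Sokal coupling~\cite{ES}. For Gaussian channels, step (II) is modeled on the self-noise created by MMSE scaling in lattice coding~\cite{LB}.
\end{remark}

\subsection{The random-cluster measure of a code}

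For a code $(\cS,\cC)$ and $0<z<1$, define a probability measure on the subsets of $\{1,\dots,n\}$ by
$$\phi_z(R)\,\propto\,z^{|R|}(1-z)^{n-|R|}\,|\cC(R)|\,.$$
The following facts are standard for graphs~\cite{Grimmett}. The appendix gives the proof for a general subgroup.

\begin{proposition}\label{PropFK}
The measure $\phi_z$ has the following properties.
\begin{enumerate}[(i).]
\item $\Pd(z)$ is the $\phi_z$-expectation of $1-1/|\cL(R)|$.
\item Given the other coordinates, each coordinate belongs to $R$ with probability between $z$ and $\frac{qz}{1+(q-1)z}$. Hence $\phi_z$ lies stochastically between the product measures with these two densities.
\item $\phi_z$ satisfies the FKG lattice condition.
\end{enumerate}
\end{proposition}

\section{Proofs}\label{SecProofs}

\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Part (i): Fix $\theta$ and put $U:=Y'-\theta$. Since $Y=N+\theta$ and the kernels are equivariant, $U_e$ has the conditional law $K_{e,\sigma_e}(N_e,\cdot)$ given $(\sigma,N)$. By Definition~\ref{DefRoot} and the independence of the $N_e$, the conditional density of $U$ given $\sigma$ is $\Psi(u)\Psi(u+\sigma)/F(\sigma)$. As $\sigma$ has density $F/\mathcal{Z}$, the pair $(\sigma,U)$ has density
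\begin{align}\label{Joint}
\frac{1}{\mathcal{Z}}\,\Psi(u)\,\Psi(u+\sigma)\,.
\end{align}
Thus $U$ has density $\Psi(u)A(u)/\mathcal{Z}$. In particular $A(Y')=A(U)$ lies in $(0,\infty)$ a.s., so step (III) makes sense.

Let $\tau:=\theta-\widehat\theta$. Because $Y'-\widehat\theta=U+\tau$, the conditional density of $\tau$ given $U$ is $\Psi(U+\tau)/A(U)$. By~(\ref{Joint}), this is also the conditional density of $\sigma$ given $U$. Hence $\tau$ has the same law as $\sigma$, which is $\langle\,\cdot\,\rangle_f$.

\vspace{.2cm}
\noindent Part (ii): Now let $\theta$ be Haar distributed. The pair $(\theta,Y')$ has density
$$\frac{1}{\mathcal{Z}}\,\Psi(y-\theta)A(y-\theta)\,=\,\frac{1}{\mathcal{Z}}\,\Psi(y-\theta)A(y)\,.$$
So the posterior density of $\theta$ given $Y'$ is $\Psi(Y'-\theta)/A(Y')$, which is the density used in step (III). Given $Y'$, the variables $\theta$ and $\widehat\theta$ are therefore independent with the same law. By part (i),
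\begin{align}\label{Two}
\langle\chi\rangle_f\,=\,\E\big[\chi(\theta)\overline{\chi(\widehat\theta)}\big]\,=\,\E\Big[\big|\E[\chi(\theta)\,|\,Y']\big|^2\Big]\,.
\end{align}
Similarly, let $\theta'$ be a sample from the posterior given $Y$. Then
\begin{align}\label{One}
\E\big[\langle\chi\rangle_N\big]\,=\,\E\big[\chi(\theta)\overline{\chi(\theta')}\big]\,=\,\E\Big[\big|\E[\chi(\theta)\,|\,Y]\big|^2\Big]\,=\,\E\big[|\langle\chi\rangle_N|^2\big]\,,
\end{align}
where the last step uses $\E[\chi(\theta)\,|\,Y]=\chi(\theta)\overline{\langle\chi\rangle_N}$. Finally, $Y'$ is obtained from $Y$ using independent randomness, so $\E[\chi(\theta)\,|\,Y']$ is the conditional expectation of $\E[\chi(\theta)\,|\,Y]$ given $Y'$. By Jensen's inequality, (\ref{Two}) is at most~(\ref{One}).
\end{proof}

\subsection{Existence of roots}

Suppose that $\cY=G$ and that $\psi(y)\psi(y+a)$ is a \textit{mixture of translates} of $w$:
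\begin{align}\label{Mix}
\psi(y)\psi(y+a)\,=\,\int_Gw(y+b)\,\rho_a(db)\,,
\end{align}
with finite positive measures $\rho_a$ that are measurable in $a$. Then $\rho_a$ has mass $f(a)$, and $\psi$ is a root. Indeed, one may take for $K_a$ the kernel that subtracts an independent variable with law $\rho_a/f(a)$.

\begin{proof}[Proof of Proposition~\ref{PropRoots}]
Part (i): Take $\psi=\sqrt w$, and let $K_0$ be the identity. The function $\psi(y)\psi(y+1)$ is invariant under the action. So the kernel $K_1$ that ignores its input and samples from this function, normalized, is equivariant.

\vspace{.2cm}
\noindent Part (ii): Take $\psi=\sqrt w$, and write $\alpha=1-p$ and $\gamma=p/(q-1)$, so that $\gamma\leq\alpha$. The case $a=0$ is trivial. For $a\neq0$, the product $\psi(y)\psi(y+a)$ equals $\sqrt{\alpha\gamma}$ at $y\in\{0,-a\}$ and $\gamma$ elsewhere. Its sum is $z_q(p)$, and
$$\psi(y)\psi(y+a)\,=\,c\,w(y)+c\,w(y+a)+(1-2c)\gamma\hspace{.7cm}\text{for}\hspace{.7cm}c\,=\,\frac{\sqrt\gamma}{\sqrt\alpha+\sqrt\gamma}\,\leq\,\frac12\,.$$
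Since $\sum_bw(y+b)=1$, this has the form~(\ref{Mix}).

\vspace{.2cm}
\noindent Part (iii): Put $t=1/\beta$ and $\psi=h_{2t}$. The centered Gaussian densities $g_t$ on $\R$ satisfy $g_{2t}(u)g_{2t}(v)=g_{4t}(v-u)g_t(\frac{u+v}{2})$. Periodizing in both variables gives
\begin{align}\label{Theta}
h_{2t}(y)\,h_{2t}(y+a)\,=\,\sum_{k\in\Z}g_{4t}(a+2\pi k)\,h_t\Big(y+\frac a2+\pi k\Big)\,.
\end{align}
This has the form~(\ref{Mix}), with total mass $h_{4t}(a)$.

\vspace{.2cm}
\noindent Part (iv): Take $\psi=\sqrt w$ and put $c=(1+e^{-ia})/2$. By the parallelogram law,
$$\psi(y)\psi(e^{ia}y)\,=\,e^{-\frac\beta4(1-\cos a)}\,\frac{1}{2\pi\beta}\,e^{-|y-c\beta|^2/(2\beta)}\,.$$
Let $K_a$ send $y$ to $cy+\sqrt{\beta(1-|c|^2)}\,\xi$, where $\xi$ has independent standard Gaussian real and imaginary parts. This kernel commutes with rotations and maps $w$ to the Gaussian density on the right.

\vspace{.2cm}
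\noindent Part (v): For $\psi(y)=e^{\frac\beta2\cos y}$ and $|a|\leq\pi$,
$$\psi(y)\psi(y+a)\,=\,\exp\big\{\beta\cos(a/2)\cos(y+a/2)\big\}\,.$$
This has the form~(\ref{Mix}) by part (i) of Lemma~\ref{LemVM}. For the second root, put $t=\pi\sqrt{2/\beta}$. By Lemma~\ref{LemVM}, $h_t$ is a mixture of translates of $w$. Substituting this into~(\ref{Theta}) shows that $h_{2t}$ is a root, with clean weight $h_{4t}$.
\end{proof}

\subsection{Spin systems on graphs}

\begin{proof}[Proof of Theorem~\ref{ThmIsing}]
Part (i): Both sides vanish when $|X|$ is odd. When $|X|$ is even, $\prod_{x\in X}s_x$ is a character of the group of gradients. By part (i) of Proposition~\ref{PropRoots}, the clean weight of an unsatisfied edge is $z=2\sqrt{p(1-p)}=1/\cosh\beta=e^{-2\beta^*}$. The claim is now~(\ref{MainIneq}).

\vspace{.2cm}
\noindent Part (ii): The clean two-point function at $\beta^*$ is a connection probability for the random-cluster model with cluster weight $2$ and edge parameter $1-e^{-2\beta^*}$. That model dominates percolation with parameter $\tanh\beta^*=\tanh^2(\beta/2)$~\cite{Grimmett}. Together with part (i), this gives the lower bound.

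For the upper bound, generate the data by keeping the true value on each edge with probability $1-2p=\tanh\beta$ and tossing a fair coin otherwise. Revealing the set of kept edges can only increase the third expression in~(\ref{One}). Once it is revealed, the conditional expectation of the product of the signal's spins at $x$ and $y$ has modulus $1$ if kept edges join $x$ to $y$, and vanishes otherwise.

For an infinite graph, glue the complement of a large finite set into one vertex $y$, and let the set exhaust the graph. The two bounds converge to the probabilities that $x$ lies in an infinite cluster.

\vspace{.2cm}
\noindent Part (iii): Take vertices $0,1,\dots,L$, and join consecutive ones by $k$ parallel edges, with $k$ even. Then
$$\langle s_0s_L\rangle_{\beta'}\,=\,\tanh^L(k\beta')\,\geq\,1-2Le^{-2k\beta'}\,,\qquad\E\big[\langle s_0s_L\rangle_{J,\beta}\big]\,=\,\Big(\E\Big[\tanh\Big(\beta\sum_{i=1}^kJ_i\Big)\Big]\Big)^L\,.$$
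The inner expectation is nonnegative by~(\ref{One}). The sum of the $J_i$ vanishes with probability $\binom{k}{k/2}(p(1-p))^{k/2}\geq e^{-2k\beta^*}/(k+1)$, so the inner expectation is at most $1-e^{-2k\beta^*}/(k+1)$. Choose $L=\lceil e^{k(\beta^*+\beta')}\rceil$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCircle} and Corollary~\ref{CorPlanar}]
Apply~(\ref{MainIneq}) to $\chi=e^{i(s_x-s_y)}$, with parts (iii)--(v) of Proposition~\ref{PropRoots}, and take real parts. The first weight in part (v) is that of two XY edges in series, each with coupling $\beta/2$. This proves the theorem.

Fr\"ohlich and Spencer~\cite{FS} proved that, at all sufficiently low temperatures, the infinite-volume two-point functions of the clean XY and Villain models on $\Z^2$ are bounded below by a negative power of the distance. By Ginibre's inequality, the two-point function in a box with zero boundary condition is at least the infinite-volume one. The corollary now follows from the theorem, using the Villain comparison in case (iii).
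\end{proof}

\subsection{Thresholds for codes}

\begin{proof}[Proof of Theorem~\ref{ThmCodes}]
Symmetric noise of rate $p$ can be generated by placing each coordinate in $R$ with probability $qp/(q-1)$ and drawing uniform errors on $R$. Revealing $R$ can only help the decoder. Given $R$ and the syndrome, $N$ is uniform on a coset of $\cC(R)$, so the best guess succeeds with probability $1/|\cL(R)|$. This proves the first inequality.

For the second, let the decoder draw $Y$ uniformly from the coset $N+\cC$, which it knows. Then $\theta:=Y-N$ is uniform on $\cC$ and independent of $N$. The decoder computes $\widehat\theta$ from $Y$ and outputs the $\cS$-coset of
$$Y-\widehat\theta\,=\,N+(\theta-\widehat\theta)\,.$$
It succeeds exactly when $\theta-\widehat\theta\in\cS$. By part (i) of Theorem~\ref{ThmMain} and part (ii) of Proposition~\ref{PropRoots}, this error takes each value $\sigma\in\cC$ with probability $z^{|\sigma|}/W_{\cC}(z)$. The failure probability is therefore $\Pd(z)$.

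The third inequality and the bound $\Pe(z)\leq\Pd(z)$ follow from parts (i) and (ii) of Proposition~\ref{PropFK}, because $\cL(R)$ increases with $R$. The last assertion holds because $z_q(p)\to0$ as $p\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorToric}]
For $p<p_2$ we have $z=z_2(p)<\sqrt2-1$. The critical inverse temperature $\beta_c$ of the clean Ising model on $\Z^2$ satisfies $e^{-2\beta_c}=\sqrt2-1$. So $\beta^*>\beta_c$, and the first claim follows from part (i) of Theorem~\ref{ThmIsing}.

For the toric code, $\cC$ is the group of even subgraphs of the discrete torus, and $\cS$ is the subgroup of boundaries. Hence $|\cC(R)|=2^{|R|-M^2+k(R)}$, where $k(R)$ counts connected components. Thus $\phi_z$ is the random-cluster measure with cluster weight $2$ and edge parameter $2z/(1+z)$. This parameter is below the critical value $2-\sqrt2$~\cite{BDC}. Below that value, the center of a box of radius $r$ is connected to the boundary with probability at most $e^{-c'r}$, even with wired boundary condition~\cite{DRT}. If $\cL(R)\neq0$, then $R$ contains a non-contractible cycle, so some vertex is connected to distance $\lfloor M/2\rfloor-1$. Comparison of boundary conditions and a union bound give
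$$\Pc(p)\,\leq\,\Pd(z)\,\leq\,\phi_z[\cL(R)\neq0]\,\leq\,M^2e^{-c'(\lfloor M/2\rfloor-1)}\,.\qedhere$$
\end{proof}

\subsection{Symmetric codes}

I will use the sharp-threshold theorem of Graham and Grimmett~\cite{GG}. Let $\mu$ be a strictly positive measure on the subsets of $\{1,\dots,n\}$ that satisfies the FKG lattice condition, and let $\mu_z(R)\propto\mu(R)z^{|R|}(1-z)^{n-|R|}$. Suppose that $\mu$ and an increasing event $\mathcal{E}$ are invariant under a transitive group of permutations. Then, for an absolute constant $c_0>0$,
\begin{align}\label{GrahamGrimmett}
\frac{d}{dz}\mu_z[\mathcal{E}]\,\geq\,c_0\,\frac{\mu_z[1\in R]\,\mu_z[1\notin R]}{z(1-z)}\,\min\big\{\mu_z[\mathcal{E}],\,1-\mu_z[\mathcal{E}]\big\}\log n\,.
\end{align}

\begin{proof}[Proof of Theorem~\ref{ThmSym}]
Put $z_*=1/(1+\sqrt q)$ and $\mathcal{E}=\{\cL(R)\neq0\}$. The first task is to bound $P_0:=1-\phi_{z_*}[\mathcal{E}]$ from below.

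\vspace{.2cm}
\noindent\textbf{Duality:} The measure $\phi_{z_*}$ is proportional to $\omega(R):=q^{-|R|/2}|\cC(R)|$. The group $\cC(R)$ is the annihilator in $G^R$ of the projection of $\cS$ onto $G^R$, and this projection has order $|\cS|/|\cS(R^c)|$. Also $|\cS||\cC|=q^n$, so $|\cS|=q^{n/2}/\sqrt\ell$. Therefore
$$\omega(R)\,=\,\frac{q^{|R|/2}\,|\cS(R^c)|}{|\cS|}\,=\,\frac{\sqrt\ell\;\omega(R^c)}{|\cL(R^c)|}\,.$$
Suppose that $\cL(R)=\cL$, that is, $\cC=\cC(R)+\cS$. Every element of $\cC(R^c)$ is then orthogonal to $\cC$, and so lies in $\cS$. Thus $\cL(R^c)=0$ and $\omega(R^c)=\omega(R)/\sqrt\ell$. Summing over such $R$ gives
\begin{align}\label{Dual}
P_0\,\geq\,\ell^{-1/2}\,\phi_{z_*}[\cL(R)=\cL]\,.
\end{align}

\noindent\textbf{Irreducibility:} Some nonzero $v\in\cL$ belongs to $\cL(R)$ with probability at least $(1-P_0)/\ell$. The symmetries preserve $\phi_{z_*}$, so the same is true of every element of the orbit of $v$. This orbit has at most $\ell$ elements, and it generates $\cL$ by hypothesis. The events $\{v'\in\cL(R)\}$ are increasing, so the FKG inequality and~(\ref{Dual}) give
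$$P_0\,\geq\,\ell^{-1/2}\Big(\frac{1-P_0}{\ell}\Big)^{\ell}\,.$$
Hence $P_0\geq\delta$ for some $\delta>0$ depending only on $\ell$.

\vspace{.2cm}
\noindent\textbf{Sharp threshold:} Let $z=z_q(p)<z_*$. By part (iii) of Proposition~\ref{PropFK}, inequality~(\ref{GrahamGrimmett}) applies with $\mu(R)\propto|\cC(R)|$. In particular, $\phi_u[\mathcal{E}]$ increases with $u$. For $u\in[z,z_*]$ it is therefore at most $1-\delta$, and the minimum in~(\ref{GrahamGrimmett}) is at least $\delta\,\phi_u[\mathcal{E}]$. By part (ii) of Proposition~\ref{PropFK}, the prefactor in~(\ref{GrahamGrimmett}) is at least some $c_1=c_1(q,z)>0$ on this interval. Integrating $\frac{d}{du}\log\phi_u[\mathcal{E}]\geq c_1\delta\log n$ from $z$ to $z_*$, and using Theorem~\ref{ThmCodes}, yields
$$\Pc(p)\,\leq\,\Pd(z)\,\leq\,\phi_z[\mathcal{E}]\,\leq\,n^{-c_1\delta(z_*-z)}\,.\qedhere$$
\end{proof}

\begin{appendix}

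\section{Mixtures of von Mises densities}

Let $\mathcal{M}_\kappa$ be the set of functions $y\mapsto\int e^{\mathrm{Re}(\xi e^{iy})}\rho(d\xi)$, where $\rho$ is a finite positive measure on the disc $\{\xi\in\mathbb{C}:|\xi|\leq\kappa\}$. Convolving the measures shows that $\mathcal{M}_\kappa\cdot\mathcal{M}_{\kappa'}\subset\mathcal{M}_{\kappa+\kappa'}$. The mass of $\rho$ is at most $e^\kappa$ times any value of the function, so weak compactness shows that $\mathcal{M}_\kappa$ is closed under uniform limits. Part (i) below is a form of the classical link between von Mises laws and Brownian exit distributions; see~\cite{PY}.

\begin{lemma}\label{LemVM}
Let $\beta,t>0$.
\begin{enumerate}[(i).]
\item Every function in $\mathcal{M}_\beta$ is a mixture of translates of $e^{\beta\cos y}$, with a mixing measure that depends measurably on $\rho$.
\item $h_t\in\mathcal{M}_{2\pi^2/t^2}$.
\end{enumerate}
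\end{lemma}

\begin{proof}
Part (i): The function $u(\xi)=e^{\mathrm{Re}(\xi e^{iy})}$ satisfies $\Delta u=u$. Let $B$ be a planar Brownian motion started at $\xi$, with $|\xi|\leq\beta$, and let $T$ be its hitting time of the circle of radius $\beta$. Up to time $T$, the process $e^{-r/2}u(B_r)$ is a bounded martingale. Thus
$$e^{\mathrm{Re}(\xi e^{iy})}\,=\,\E_\xi\big[e^{-T/2}\,e^{\beta\cos(y+\arg B_T)}\big]\,.$$
Integrating against $\rho(d\xi)$ proves the claim.

\vspace{.2cm}
\noindent Part (ii): By Jacobi's triple product formula, $h_t(y)$ is a positive multiple of the uniformly convergent product
$$\prod_{j\geq1}(1+\alpha_j\cos y)\,,\hspace{1cm}\text{where}\hspace{1cm}\alpha_j=\frac{1}{\cosh x_j}\,,\quad x_j=\Big(j-\frac12\Big)t\,.$$
For $0<\alpha<1$, put $\kappa=2\alpha/(1-\alpha)$, and let $I_k=I_k(\kappa)$ denote the modified Bessel functions. From $I_0=I_2+\frac2\kappa I_1$ and $I_2\leq I_1$ we get $I_1/I_0\geq\kappa/(\kappa+2)=\alpha$. The density in the identity
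$$1+\alpha\cos y\,=\,\int_0^{2\pi}e^{\kappa\cos(y+b)}\Big(\frac{1}{I_0}+\frac{\alpha}{I_1}\cos b\Big)\frac{db}{2\pi}$$
is therefore nonnegative, and $1+\alpha\cos y$ belongs to $\mathcal{M}_\kappa$. For $\alpha=\alpha_j$, the radius is $\kappa_j=2/(\cosh x_j-1)\leq4/x_j^2$. Since $\sum_j4/x_j^2=2\pi^2/t^2$, the partial products lie in $\mathcal{M}_{2\pi^2/t^2}$, and so does their limit.
\end{proof}

\section{The random-cluster measure}

\begin{proof}[Proof of Proposition~\ref{PropFK}]
Part (i): For $\sigma\in G^n$, the sum of $z^{|R|}(1-z)^{n-|R|}$ over the sets $R$ that contain the support of $\sigma$ is $z^{|\sigma|}$. Summing over $\cC$ gives $W_{\cC}(z)=\sum_Rz^{|R|}(1-z)^{n-|R|}|\cC(R)|$, and likewise for $\cS$. Hence $W_{\cS}(z)/W_{\cC}(z)$ is the $\phi_z$-expectation of $|\cS(R)|/|\cC(R)|=1/|\cL(R)|$.

\vspace{.2cm}
\noindent Part (ii): For $i\notin R$, the group $\cC(R)$ is the kernel of the $i$th coordinate map on $\cC(R\cup\{i\})$, so its index lies between $1$ and $q$. This gives the bounds on the conditional probabilities. Stochastic domination follows by revealing the coordinates one at a time.

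\vspace{.2cm}
\noindent Part (iii): We have $\cC(R\cap R')=\cC(R)\cap\cC(R')$ and $\cC(R\cup R')\supset\cC(R)+\cC(R')$. Therefore $|\cC(R\cup R')|\,|\cC(R\cap R')|\geq|\cC(R)|\,|\cC(R')|$.
\end{proof}

\end{appendix}

\end{document}
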